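\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newcommand{\del}{\partial}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\vp}{\varphi}
\newcommand{\Dfp}{\mathsf{D^f_+}}
\newcommand{\ps}{\mathrm{P}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\h}{H}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[Inertness by a change of variables]{Inertness along quasi-complete intersection homomorphisms by a change of variables}
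\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-complete intersection homomorphism, Poincar\'e series, inert module, Tate resolution, divided powers}
\subjclass[2020]{Primary: 13D40. Secondary: 13D02, 13D07, 16E45.}

\begin{document}

\begin{abstract}
Pollitz and \c{S}ega proved that a finitely generated module $M$ is inert by a surjective quasi-complete intersection homomorphism $(Q,\mathfrak m)\to R$ whose kernel lies in $\mathfrak m\operatorname{ann}_Q(M)$. We give a short proof of their theorem, including its version for complexes. It consists of a change of variables in Tate's resolution of $R$. No spectral sequences or inequalities of power series are needed, and the case of the residue field is a consequence of the argument instead of an input to it.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the effect of a surjection of local rings $\vp\colon(Q,\m,k)\to R$ on the Betti numbers of an $R$-module $M$. These numbers are the coefficients of the Poincar\'e series $\ps^Q_M(t)$ and $\ps^R_M(t)$. Lescot~\cite{Lescot} calls $M$ \emph{inert} by $\vp$ if its series changes by the same factor as that of the residue field:
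\[
\ps^R_M(t)\,\ps^Q_k(t)=\ps^Q_M(t)\,\ps^R_k(t)\,.
\]

Let $I$ be the kernel of $\vp$ and $E$ the Koszul complex on a minimal generating set $f_1,\dots,f_n$ of $I$. One says that $\vp$ is \emph{quasi-complete intersection} (q.c.i.) if $\h_1(E)$ is a free $R$-module, say of rank $m$, and $\h(E)$ is its exterior algebra. The case $m=0$ is that of a regular sequence. There Shamash~\cite{Shamash}, extending work of Tate~\cite{Tate}, showed that $M$ is inert if $I\subseteq\m\ann_Q(M)$. For q.c.i.\ maps, Avramov, Henriques and \c{S}ega~\cite[Theorems~6.1 and~6.2]{AHS} obtained the equality
\begin{equation}\label{e:formula}
\ps_M^R(t)\cdot\frac{(1-t)^{\edim R}}{(1-t^2)^{\depth R}}=\ps_M^Q(t)\cdot\frac{(1-t)^{\edim Q}}{(1-t^2)^{\depth Q}}
\end{equation}
for $M=k$, and for all finitely generated $M$ if $I\cap\m^2\subseteq\m I$. They left open the analogue of Shamash's theorem, which was settled by Pollitz and \c{S}ega~\cite[Theorems~1 and~3.5]{PS}:

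\begin{introthm}\label{i:main}
Suppose that $\vp$ is q.c.i. Let $M$ be a finitely generated $R$-module or, more generally, an $R$-complex whose homology is bounded below and degreewise finitely generated. If $I\subseteq\m\ann_Q(M)$, then
\[
\ps^R_M(t)=\frac{\ps^Q_M(t)}{(1-t^2)^{\grade_QR}}\,,
\]
formula \eqref{e:formula} holds, and $M$ is inert by $\vp$.
\end{introthm}

The only earlier proof known to us is the one in \cite{PS}, which combines two opposite inequalities. It first computes the Poincar\'e series of $M$ as a differential graded (dg) module over $E$, by means of a resolution of Avramov and Buchweitz~\cite{AB}. One inequality then comes from a change of rings spectral sequence for dg algebras. The other is Lescot's inequality, which rests on a second spectral sequence. The two bounds agree because of the case $M=k$, which is imported from \cite{AHS} and depends on a comparison of the homotopy Lie algebras of $Q$ and $R$.

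Our proof uses none of these results. We write down one complex $B$, and read the two Poincar\'e series from the homology of $M\otimes_RB$.

\begin{introthm}\label{i:complex}
Suppose that $\vp$ is q.c.i.\ and that $I\subseteq\m J$ for an ideal $J\subseteq\m$. There are a $Q$-free resolution $A$ of $k$ and a non-negatively graded complex $B$ of free $R$-modules, with an isomorphism and a quasi-isomorphism of $R$-complexes
\[
B/JB\cong (A/JA)\otimes_QQ\langle y_1,\dots,y_n\rangle
\qquad\text{and}\qquad
B\xrightarrow{\ \simeq\ }k\langle x_1,\dots,x_m\rangle\,.
\]
In these formulas the $x_j$ and $y_i$ are divided power variables of degree two with zero differential.
\end{introthm}

The proof, in Section~\ref{s:complex}, quotes two classical theorems: Tate's resolution of $R$ over $Q$, which is an equivalent form of the q.c.i.\ hypothesis, and the minimality of the acyclic closure of the residue field of any local ring. Theorem~\ref{i:main} is deduced in Section~\ref{s:series}. There we also note that the same argument works under the weaker hypothesis $I\cap\m^2\subseteq\m\ann_Q(M)$, which covers both results of \cite{AHS} recalled above.

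The definition of $B$ and the easy isomorphism in Theorem~\ref{i:complex} follow \cite{Tate} and \cite{PS}. Our contribution is the quasi-isomorphism, which replaces both inequalities and the appeal to the case $M=k$. Remark~\ref{r:credit} gives more precise attributions.

\section{Background}\label{s:background}

We fix a commutative noetherian local ring $(Q,\m,k)$, a proper ideal $I$, and the quotient map $\vp\colon Q\to R=Q/I$. Unadorned tensor products are taken over $Q$.

\begin{chunk}\label{c:complexes}
The annihilator $\ann_Q(M)$ of a complex $M$ is that of its underlying graded module. An $R$-complex $M$ is in $\Dfp(R)$ if the modules $\h_i(M)$ are finitely generated and vanish for $i\ll0$. For such an $M$, and for $S=Q$ or $S=R$, one has the Laurent series
\[
\ps^S_M(t)=\sum_{i\in\mathbb Z}\rank_k\Tor^S_i(M,k)\,t^i\,.
\]
Tensoring with a bounded below complex of free modules preserves quasi-isomorphisms, so such complexes compute $\Tor$.
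\end{chunk}

\begin{chunk}\label{c:variables}
{\bf Adjoining variables.}
The notation $D\langle\xi\mid\del\xi=z\rangle$ stands for Tate's extension of a dg algebra $D$ by a variable that kills the cycle $z$. The variable is exterior if its degree is odd, and has divided powers if its degree is even; see \cite{Tate} or \cite[Section~6.1]{Avramov}.

All our dg algebras are built in this way from $Q$, $R$ or $k$. In such an algebra every element $v$ of positive even degree has divided powers $v^{(h)}$, and $\del(v^{(h)})=\del(v)v^{(h-1)}$. A map of the underlying graded algebras that preserves divided powers may be prescribed freely on the variables; see \cite[Section~1.7]{GL}. All algebra maps below preserve divided powers. We use three elementary facts.
\begin{enumerate}
\item[(a)] A variable $\xi$ may be replaced by $p\pm\xi$, where $p$ has the same degree and involves only the other variables. Indeed, this substitution has an inverse of the same form.
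\item[(b)] A quasi-isomorphism of dg algebras $D\to D'$ remains one after adjoining a variable $\xi$ to kill a cycle and its image. Indeed, the filtrations by the exponent of $\xi$ are finite in each degree, and their subquotients are shifts of $D$ and $D'$, so the five lemma applies.
\item[(c)] For $u$ of degree one, the inclusion $Q\to Q\langle u,y\mid\del u=0,\ \del y=u\rangle$ is a homotopy equivalence of complexes, because $\del(y^{(h)})=uy^{(h-1)}$ for $h\geqslant1$.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:closure}
{\bf Acyclic closures.}
Let $K=Q\langle X_1\rangle$ be the Koszul complex on a minimal generating set of $\m$; its homology is annihilated by $\m$. Successively for $i\geqslant1$, choose any cycles whose classes minimally generate $\h_i(Q\langle X_1,\dots,X_i\rangle)$, and adjoin a set of variables $X_{i+1}$ to kill them. The result $A=Q\langle X\rangle$ is a free resolution of $k$, called an \emph{acyclic closure}. By a theorem of Gulliksen~\cite{Gulliksen} and Schoeller~\cite{Schoeller}, it satisfies $\del(A)\subseteq\m A$; see also \cite[Theorem~6.3.5]{Avramov}.
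\end{chunk}

\begin{chunk}\label{c:tate}
{\bf Tate's resolution.}
Assume that $\vp$ is q.c.i. Let $f_1,\dots,f_n$ minimally generate $I$, and set $E=Q\langle e_1,\dots,e_n\mid\del e_i=f_i\rangle$. Choose cycles $\sum_ic_{ij}e_i$, for $1\leqslant j\leqslant m$, that represent a basis of $\h_1(E)$. Each $c_{ij}$ is in $\m$, by the minimality of the $f_i$. Then
\[
F=Q\Big\langle e_1,\dots,e_n,w_1,\dots,w_m\ \Big|\ \del e_i=f_i,\ \del w_j=\sum_ic_{ij}e_i\Big\rangle
\]
is a free resolution of $R$ over $Q$, with $\del(F)\subseteq\m F$; see \cite{Tate} and \cite[1.6]{AHS}. By \cite[Theorem~1]{BMR}, the existence of such a resolution characterizes q.c.i.\ maps.

Our argument produces the exponent $n-m$. Only to rewrite it in the terms of Theorem~\ref{i:main}, we use the equalities \cite[Lemma~1.2 and Theorem~4.1]{AHS}
\begin{equation}\label{e:grade}
n-m=\grade_QR=\depth Q-\depth R\,.
\end{equation}
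\end{chunk}

\section{A change of variables over the Koszul complex}\label{s:complex}

From now on $\vp$ is q.c.i., and $K$ and $F$ are as in \ref{c:closure} and \ref{c:tate}. The index $i$ runs from $1$ to $n$ and $j$ from $1$ to $m$. Bold letters denote lists of variables. This section proves Theorem~\ref{i:complex}, which we restate.

\begin{theorem}\label{t:complex}
Let $J\subseteq\m$ be an ideal with $I\subseteq\m J$. There are a $Q$-free resolution $A$ of $k$ and a non-negatively graded complex $B$ of free $R$-modules, together with
\begin{enumerate}
\item an isomorphism of complexes $B/JB\cong(A/JA)\otimes Q\langle y_1,\dots,y_n\rangle$;
\item a quasi-isomorphism of $R$-complexes $\pi\colon B\to k\langle x_1,\dots,x_m\rangle$.
\end{enumerate}
Here $Q\langle\bm y\rangle$ and $k\langle\bm x\rangle$ have variables of degree two and zero differential.
\end{theorem}

The proof is preceded by a substitution and a lemma, neither of which involves $J$.

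\begin{notation}\label{n:substitution}
As $\del(K_1)=\m$, there are $a_i$ and $b_{ij}$ in $K_1$ with $\del a_i=f_i$ and $\del b_{ij}=c_{ij}$. For any such choice, define elements of $K\otimes F=K\langle\bm e,\bm w\rangle$ by
\[
u_i=a_i-e_i\,,\qquad v_j=w_j+\sum_ib_{ij}u_i\,,\qquad z_j=\sum_ic_{ij}a_i\,.
\]
Then $\del u_i=0$, and so $\del v_j=\sum_ic_{ij}(e_i+u_i)=z_j$. In particular, $z_j$ is a cycle in $K_1$. Using \ref{c:variables}(a) to replace first $e_i$ by $u_i$ and then $w_j$ by $v_j$, we get
\begin{equation}\label{e:substitution}
K\otimes F=K\langle\bm u,\bm v\mid\del u_i=0,\ \del v_j=z_j\rangle\,.
\end{equation}
\end{notation}

\begin{lemma}\label{l:independent}
The classes of $z_1,\dots,z_m$ in $\h_1(K)$ are linearly independent over $k$.
\end{lemma}

\begin{proof}
Suppose that $\sum_jq_jz_j=\del p$, with $p\in K_2$ and with $q_j\in Q$ not all in $\m$. Then $v=\sum_jq_jv_j-p$ is a cycle of degree two in $K\otimes F$, so every $v^{(h)}$ is a cycle. The augmentation $K\to k$ induces a map $K\otimes F\to k\otimes F$ that sends $v^{(h)}$ to $(\sum_j\overline{q}_jw_j)^{(h)}$. This element is nonzero, since the coefficient of $w_j^{(h)}$ in it is $\overline q_j^{\,h}$. As $k\otimes F$ has zero differential, $v^{(h)}$ is not a boundary. Thus $\h_{2h}(K\otimes F)\neq0$ for all $h\geqslant0$. This is impossible, because $K\otimes F$ is quasi-isomorphic to the bounded complex $K\otimes R$.
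\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:complex}]
Since $I\subseteq J\m=\del(JK_1)$, we can take $a_i\in JK_1$ in Notation~\ref{n:substitution}. By Lemma~\ref{l:independent}, the classes of the $z_j$ extend to a basis of $\h_1(K)$. Hence there is an acyclic closure $A=Q\langle X\rangle$ of $k$, extending $K$, whose variables include $x_1,\dots,x_m$ with $\del x_j=z_j$. The $a_i$ become cycles in $A\otimes R$, and we set
\[
B=(A\otimes R)\langle y_1,\dots,y_n\mid\del y_i=a_i\rangle\,.
\]

(1) This holds because $I\subseteq J$ and $\del y_i\in JB$.

(2) Since $\del(A)\subseteq\m A$ and $a_i\in\m A$, the algebra $B/\m B=k\langle X,\bm y\rangle$ has zero differential. Reducing modulo $\m$ and sending all variables other than the $x_j$ to zero therefore defines a map of dg $R$-algebras $\pi\colon B\to k\langle\bm x\rangle$.

The quasi-isomorphism $A\otimes F\to A\otimes R$ takes $u_i$ to $a_i$. By \ref{c:variables}(b), it extends to a quasi-isomorphism
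\[
\varepsilon\colon C=(A\otimes F)\langle\bm y\mid\del y_i=u_i\rangle\longrightarrow B\,.
\]
By \eqref{e:substitution} we have $C=A\langle\bm u,\bm v,\bm y\rangle$. Replacing each variable $v_j$ by the cycle $s_j=x_j-v_j$ splits $C$ as a tensor product of dg algebras:
\begin{equation}\label{e:split}
C=A\otimes Q\langle\bm u,\bm y\mid\del u_i=0,\ \del y_i=u_i\rangle\otimes Q\langle\bm s\mid\del s_j=0\rangle\,.
\end{equation}
The first factor resolves $k$, and the second is homotopy equivalent to $Q$ by \ref{c:variables}(c). So $\h(C)$ is a $k$-vector space, with the classes of the monomials $s_1^{(h_1)}\cdots s_m^{(h_m)}$ as a basis.

The map $\pi\varepsilon$ kills $w_j$ and $b_{ij}$, hence also $v_j$, and so it sends $s_j$ to $x_j$. It thus carries this basis of $\h(C)$ to the monomial basis of $k\langle\bm x\rangle$. Therefore $\pi\varepsilon$ is a quasi-isomorphism, and so is $\pi$.
\end{proof}

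\begin{remark}\label{r:credit}
For $m=0$ the complex $B$ is Tate's resolution of $k$ over $R$, and the idea of choosing the $a_i$ with coefficients in $J$ goes back to \cite[Theorems~4 and~5]{Tate}. Pollitz and \c{S}ega make the same choice: up to signs, $M\otimes_RB$ is the complex with which they compute $\Tor^E(M,k)$ in \cite[Lemma~2.6]{PS}.

The statement of Lemma~\ref{l:independent} is essentially contained in the degree two part of \cite[Theorem~5.3]{AHS}. Playing divided powers against the boundedness of homology is a classical device of Gulliksen and of Avramov; compare \cite[Proposition~1.4.9]{GL} and \cite{Avramov77}.
\end{remark}

\section{Poincar\'e series and inertness}\label{s:series}

We can now prove Theorem~\ref{i:main}.

\begin{theorem}\label{t:main}
Assume that $\vp\colon Q\to R=Q/I$ is q.c.i. If $M$ is in $\Dfp(R)$ and $I\subseteq\m\ann_Q(M)$, then
\[
\ps^R_M(t)=\frac{\ps^Q_M(t)}{(1-t^2)^{n-m}}=\frac{\ps^Q_M(t)}{(1-t^2)^{\grade_QR}}\,.
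\]
Moreover, $M$ is inert by $\vp$ and satisfies \eqref{e:formula}.
\end{theorem}

\begin{proof}
We may assume $M\ne0$, so that Theorem~\ref{t:complex} applies with $J=\ann_Q(M)$. As $JM=0$, part (1) identifies the complex $M\otimes_RB$ with $(M\otimes A)\otimes Q\langle\bm y\rangle$. By part (2), $B$ is an $R$-free resolution of $k\langle\bm x\rangle$, which is a direct sum of shifts of $k$. Hence
\[
\Tor^Q(M,k)\otimes_kk\langle\bm y\rangle\ \cong\ \h(M\otimes_RB)\ \cong\ \Tor^R(M,k)\otimes_kk\langle\bm x\rangle\,.
\]
Counting ranks gives
\[
\frac{\ps^Q_M(t)}{(1-t^2)^n}=\frac{\ps^R_M(t)}{(1-t^2)^m}\,,
\]
which is the first equality. Since $I\subseteq\m^2=\m\ann_Q(k)$, the equality just proved also applies to $k$, and so $M$ is inert. The second equality and \eqref{e:formula} follow from \eqref{e:grade}, because $I\subseteq\m^2$ gives $\edim Q=\edim R$.
\end{proof}

\begin{remark}
In the arXiv text of \cite[Theorem~3.5]{PS}, the factor $(1-t^2)^{\grade_QR}$ appears in the numerator. This is a misprint: the sign above is the one that agrees with \eqref{e:formula} and with \cite[Theorem~1]{PS}.

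For complexes, the annihilator is understood as in \ref{c:complexes}, as it is in the proof in \cite{PS}. The annihilator of the homology would not suffice. For example, take $Q=k[[q]]$ and $R=Q/(q^2)$, and let $M$ be the Koszul complex on $q$ over $R$. Then $\m\h(M)=0$, but $\ps^R_M(t)=1+t$ and $\ps^Q_M(t)=(1+t)^2$.
\end{remark}

We close with an extension that is not needed for Theorem~\ref{i:main}. Its hypothesis always holds for $M=k$, and it holds for every $M$ when $I\cap\m^2\subseteq\m I$. It thus contains \cite[Theorems~6.1 and~6.2]{AHS} as well as Theorem~\ref{t:main}.

\begin{proposition}\label{p:general}
Assume that $\vp$ is q.c.i. If $M$ is in $\Dfp(R)$ and $I\cap\m^2\subseteq\m\ann_Q(M)$, then $M$ satisfies \eqref{e:formula} and is inert by $\vp$.
\end{proposition}

\begin{proof}
Assume $M\neq0$ and set $J=\ann_Q(M)$. The map $I/\m I\to\m/\m^2$ has rank $r=\edim Q-\edim R$. Choose the $f_i$ so that $f_1,\dots,f_r$ are part of a minimal generating set of $\m$ and $f_i\in\m^2$ for $i>r$. We can then take $a_1,\dots,a_r$ among the variables of $K$, and $a_i\in JK_1$ for $i>r$.

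Define $A$, $B$ and $\varepsilon\colon C\to B$ as in the proof of Theorem~\ref{t:complex}, but adjoin $y_i$ only for $i>r$. Again $\del y_i\in JB$ and $\del(B)\subseteq\m B$, so there is a projection of dg $R$-algebras
\[
\pi\colon B\longrightarrow k\langle a_1,\dots,a_r,\bm x\rangle\,,
\]
where the target has zero differential. In \eqref{e:split} the cycles $u_1,\dots,u_r$ are no longer killed, so $\h(C)=k\langle u_1,\dots,u_r,\bm s\rangle$. The map $\pi\varepsilon$ sends $u_i$ to $a_i$ for $i\leqslant r$, and $s_j$ to $x_j$ plus an element of $k\langle a_1,\dots,a_r\rangle$. By \ref{c:variables}(a) it is a quasi-isomorphism, and hence so is $\pi$. The two computations of $\h(M\otimes_RB)$ now give
\[
\frac{\ps^Q_M(t)}{(1-t^2)^{n-r}}=\frac{(1+t)^r\,\ps^R_M(t)}{(1-t^2)^m}\,.
\]
By \eqref{e:grade}, this is \eqref{e:formula}. It holds for $k$ as well, so $M$ is inert.
\end{proof}

\end{document}
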